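\documentclass[12pt]{article}
\title{Homogeneous symplectic varieties of set-theoretic complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\s{{\mathfrak s}}
\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\Gm{{\mathbf G}_m}
\def\Lie{\mathrm{Lie}}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $k$ be an algebraically closed field of characteristic $p \geq 0$, $p \ne 2,3$. By a {\em symplectic variety} we mean a normal variety $X$ with a closed non-degenerate 2-form $\omega$ on $X_{reg}$ such that, for every birational morphism $Y \to X$ from a normal variety, the pull-back of $\omega$ is regular on $Y_{reg}$. If $X$ has a resolution, it is enough to test this on that resolution. Over $\C$ this is therefore the notion of Beauville [Be].

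The nilpotent variety $N$ of a complex semisimple Lie algebra, with the Kostant-Kirillov form $\omega_{KK}$, is a symplectic variety whose ideal is generated by a regular sequence of homogeneous polynomials. Namikawa [Na 1] proved the converse: a singular complex symplectic variety with such an ideal and with a homogeneous form $\omega$ is $(N, \omega_{KK})$. Here, as everywhere in this article unless we say otherwise, all coordinates have weight $1$. Brion and Fu [BF] gave another proof. Later Namikawa [Na 2] showed that, without any condition on the number of equations, such a variety is a nilpotent orbit closure. Weighted homogeneous hypersurfaces are studied in [LNSV] and [Ya].

In this article we weaken the hypotheses of [Na 1] in three ways. Let $X \subset \A^{2n+r}$ be a singular symplectic cone of dimension $2n$.

(i) No condition on the ideal of $X$ is needed. If $\omega$ is homogeneous and $X$ is, {\em as a set}, the zero locus of $r$ polynomials, then $(X,\omega)$ is $(N,\omega_{KK})$ (Main Theorem, stated in {\bf 3}).

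(ii) The same holds in characteristic $p \geq 5$ when these polynomials have degrees less than $p$. This bound does not involve $\dim X$, and every nilpotent variety whose Coxeter numbers are less than $p$ satisfies it.

(iii) Over $\C$ the form $\omega$ need not be homogeneous. Then $X = \C^{2m} \times N$, and near the origin $\omega$ is equivalent to the product form (Theorem 3). This answers the question in [Na 1, 7, (1)]. By [XZ] and [Od] every symplectic singularity is conical for some choice of weights; here the weights are prescribed.

The proof has two parts, and it uses neither the minimal model program nor contact geometry. In {\bf 1} - {\bf 3} we show that $X$ is a nilpotent orbit closure (Theorem 1); this extends [Na 2] to positive characteristic. The linear functions on $X$ form a Lie algebra $\g$. An element $c \neq 0$ with $(\mathrm{ad}\, c)^2 = 0$ would produce planes in $X$ on which $\omega$ has a pole, so a theorem of Premet shows that $\g$ comes from a semisimple group $G$. When $p > 0$ one must still prove that $G$ preserves $X$, and we do so with chains of lines.

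In {\bf 4} we show that an orbit closure of set-theoretic complete intersection is $N$. Bounding the number of equations by \'etale cohomology is a known method ([BS], [Ba], [JPSW]). We combine it with hyperbolic localization [Bra], used as in [MV], and with a count of torus fixed points in the spirit of [Bri]. The last section contains examples and the cases that we leave open.
\vspace{0.2cm}

{\bf 1}. Let $(X,\omega)$ be a symplectic variety of dimension $2n > 0$, defined in an affine space by a homogeneous ideal, and let $R = \oplus_{i \geq 0} R_i$ be its coordinate ring. Until the end of {\bf 4} we assume that $t^*\omega = t^l\omega$ for $t \in \Gm$, and that the following condition holds.
\vspace{0.2cm}

(D) {\em Either $p = 0$, or $X$ is the zero set of some polynomials of degrees $< p$.}
\vspace{0.2cm}

The number of polynomials in (D) is arbitrary. So we may replace the affine space by the linear span $R_1^*$ of $X$.
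\vspace{0.2cm}

(1.1) {\bf Lemma}. {\em If $\varphi: Y \to X$ is a dominant morphism from a smooth variety, then $\varphi^*\omega$ is regular on $Y$.}

{\em Proof}. Let $\Gamma \subset Y$ be a prime divisor and let $v$ be the restriction of $\mathrm{ord}_\Gamma$ to $k(X)$. If $v$ is trivial, the generic point of $\Gamma$ is mapped into $X_{reg}$. Otherwise the residue field of $v$ has transcendence degree at least $(\dim Y - 1) - (\dim Y - \dim X) = \dim X - 1$. By Zariski's lemma ([KM, Lemma 2.45]) the ring of $v$ is then the local ring of a divisor on a normal birational model $X' \to X$, and the generic point of $\Gamma$ is mapped into $X'_{reg}$. In both cases $\varphi^*\omega$ has no pole along $\Gamma$. Q.E.D.
\vspace{0.2cm}

Condition (D) is used only through the next lemma.
\vspace{0.2cm}

(1.2) {\bf Lemma}. {\em Let $\xi$ be a polynomial vector field on the affine space which is tangent to $X$, and let $x \in X$. The line $\{x + u\xi(x); u \in k\}$ lies in $X$ in each of the following cases.}

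(a) {\em $\xi$ takes the constant value $\xi(x)$ on this line.}

(b) {\em $\xi(y) = Ay$ for a linear map $A$ with $A^2 = A$.}

{\em Proof}. Let $F$ be a polynomial vanishing on $X$, of degree $<p$ if $p > 0$. The $j$-th derivative of $F(x + u\xi(x))$ at $u = 0$ is $(\xi^jF)(x)$ in case (a), and $(\xi(\xi-1)\cdots(\xi-j+1)F)(x)$ in case (b). It is zero because $\xi$ preserves the ideal of $X$. By the degree bound Taylor's formula applies, and $F(x + u\xi(x)) = 0$. Q.E.D.
\vspace{0.2cm}

(1.3) Let $E$ be the Euler vector field. The pull-back of $\omega$ by the multiplication $\A^1 \times X_{reg} \to X$ is $t^l\omega + t^{l-1}dt \wedge i_E\omega$. Since $i_E\omega \ne 0$, Lemma (1.1) gives $l \geq 1$.

As $X$ is normal, $\omega$ defines a Poisson bracket of degree $-l$ on $R$. The bracket is not zero on $R_1$, so $l \le 2$. For $a \in R_1$ the Hamiltonian vector field $\xi_a = \{a, \cdot\}$ satisfies
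\begin{equation}
\omega(E, \xi_a) = \pm\, da(E) = \pm\, a.
\end{equation}
In particular $\xi_a \ne 0$ for $a \ne 0$. If $l = 2$, the $\xi_a$ are constant vector fields, and by counting dimensions they are all of them. Then $X$ is an affine space.

From now on $X$ is singular, so $l = 1$. Then $\g := R_1$ is a Lie algebra, $X$ is a Poisson subvariety of $\g^*$, and $\xi_a$ is given, up to sign, by the coadjoint action of $a$. Since $\omega$ is non-degenerate,
\begin{equation}
T_xX = \g \cdot x \quad \text{for all } x \in X_{reg}.
\end{equation}

{\bf 2}. We next determine $\g$.
\vspace{0.2cm}

(2.1) {\bf Proposition}. {\em If $c \in \g$ satisfies $(\mathrm{ad}\, c)^2 = 0$, then $c = 0$.}

{\em Proof}. Write $\xi_c(x) = Ax$. Then $A^2 = 0$, and $c(Ax) = 0$ because $[c,c] = 0$. By Lemma (1.2), (a) the linear automorphisms $1 + uA$ preserve $X$. Hence
$$\varphi: \A^2 \times X_{reg} \to X, \qquad \varphi(s,u,x) = sx + uAx$$
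is a dominant morphism, and $\varphi^*\omega$ is regular by Lemma (1.1).

Fix $x \in X_{reg}$. For $s \ne 0$ the point $y = \varphi(s,u,x)$ lies in $X_{reg}$, and
$$\frac{\partial \varphi}{\partial s} = \frac{1}{s}E(y) - \frac{u}{s^2}\,\xi_c(y), \qquad
\frac{\partial \varphi}{\partial u} = \frac{1}{s}\,\xi_c(y).$$
By (1) the restriction of $\varphi^*\omega$ to $\A^2 \times \{x\}$ is
$$\pm \frac{c(y)}{s^2}\, ds \wedge du = \pm\, c(x)\, \frac{ds \wedge du}{s}.$$
This form is regular, so $c(x) = 0$. As $x$ is arbitrary, $c = 0$. Q.E.D.
\vspace{0.2cm}

(2.2) Every element $c$ of an abelian ideal satisfies $(\mathrm{ad}\, c)^2 = 0$. So $\g$ is semisimple when $p = 0$. For $p > 0$ we use the following result.
\vspace{0.2cm}

{\bf Theorem} (Premet [Pr 1], [Pr 2]; see also [PS]). {\em Let $\g$ be a finite dimensional Lie algebra over an algebraically closed field of characteristic $p > 3$, having no element $c \ne 0$ with $(\mathrm{ad}\, c)^2 = 0$. Then $\s \subset \g \subset \mathrm{Der}(\s)$, where $\s$ is a direct sum of classical simple Lie algebras.}
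\vspace{0.2cm}

Here ``classical'' covers all the types $A$ to $G$. Let $G$ be the semisimple adjoint group of the same type as $\s$. Then $\mathrm{Der}(\s) = \Lie(G)$ (cf. [Bl]). The simple factors of $\s$ agree with the corresponding factors of $\Lie(G)$, except in type $A_{m-1}$ with $p \mid m$, where they are $psl(m) \subset pgl(m)$. Thus, whether $p$ is zero or not,
$$\s = [\Lie(G), \Lie(G)] \subset \g \subset \Lie(G).$$
The group $G$ acts trivially on $\Lie(G)/\s$. Hence it acts on $\g$ and on $\g^*$.
\vspace{0.2cm}

(2.3) Let $N \subset \g^*$ be the zero set of the homogeneous $G$-invariants of positive degree. The orbits in $N$ are called nilpotent.

Since $p \ne 2,3$, the $G$-module $\Lie(G)^*$ is isomorphic to the Lie algebra $\tilde{\g}$ of the simply connected cover of $G$, and $\g^*$ is the quotient of $\tilde{\g}$ by a central subspace. Fix a maximal torus and a Borel subgroup $T \subset B \subset G$. Let $\n, \n^- \subset \tilde{\g}$ be the sums of the positive and of the negative root spaces, and let $\tilde{N} = G \cdot \n$ be the nilpotent variety of $\tilde{\g}$. By the Hilbert-Mumford criterion, $N$ is the image of $\tilde{N}$. Central elements of $\tilde{\g}$ are semisimple, so the map $\tilde{N} \to N$ is finite and bijective.

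There are finitely many orbits $O \subset \tilde{N}$ ([Jan, 2.8]), and they satisfy
\begin{equation}
\dim (O \cap \n) = \dim (O \cap \n^-) \le \tfrac{1}{2}\dim O.
\end{equation}
Indeed, let $b$ be the dimension of the Springer fibre over a point of $O$. By the Bruhat decomposition the Steinberg variety has dimension $2\dim \n$, so $\dim O + 2b \le 2\dim \n$. On the other hand $\dim (O \cap \n) + \dim \n = \dim O + b$.
\vspace{0.2cm}

{\bf 3}. When $p > 0$, a subvariety whose ideal is stable under $\g$ need not be stable under $G$. We now prove that $X$ is.
\vspace{0.2cm}

(3.1) Let $e \in \g$ be a long root vector for some maximal torus; in a simply laced factor all roots count as long. Let $U_e \subset G$ be its root subgroup, which acts on $\g$ by $1 + u\,\mathrm{ad}\, e + \frac{1}{2}u^2(\mathrm{ad}\, e)^2$. We have $(\mathrm{ad}\, e)^2\g \subset ke$. So, if $x(e) = 0$, then $U_e \cdot x = \{x + u\xi_e(x); u \in k\}$ and $\xi_e$ is constant on this set. Lemma (1.2), (a) gives
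\begin{equation}
x \in X, \;\; x(e) = 0 \quad \Longrightarrow \quad U_e \cdot x \subset X.
\end{equation}

Let $\h = \langle e, h, f\rangle \cong sl(2)$ be the subalgebra attached to a long root, and let $H$ be the group generated by $U_e$ and $U_f$. Let $q_{\h} = h^2 + 4ef \in R_2$ be its Casimir function. We claim that {\em $H$ preserves $X$ if $q_{\h} \ne 0$}.

Take $x \in X$ with $q_{\h}(x) \ne 0$. Then $x\vert_{\h}$ is semisimple, and after conjugating $(e,h,f)$ by $H$ we have $x(e) = x(f) = 0$. Suppose that $g \in H$ and $gx \in X$. Since $gx$ vanishes on the long root vector $ge$, (4) shows that $gU_e\, x = U_{ge}\, gx \subset X$. Likewise $gU_f\, x \subset X$. By induction on the length of a word in $U_e$ and $U_f$ we get $Hx \subset X$. Such points $x$ are dense in $X$, and the claim follows.
\vspace{0.2cm}

(3.2) Let $G_i$ be a simple factor of $G$, and let $\h$ be attached to one of its long roots. The set of $g \in G_i$ with $q_{g\h} \ne 0$ in $R$ is open. If it is non-empty, then $gHg^{-1}$ preserves $X$ for general $g \in G_i$, hence for all $g \in G_i$. These subgroups generate $G_i$, so $G_i$ preserves $X$. If the set is empty, we call $G_i$ {\em degenerate}.

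A degenerate factor has no subsystem of type $A_2$ consisting of long roots. Suppose it had one. The points of $sl(3)^* = sl(3)$ at which all conjugates of $h^2 + 4ef$ vanish form a closed $SL(3)$-stable cone. If this cone were not $\{0\}$, it would contain every nilpotent matrix of rank one. But some such matrix has $\mathrm{diag}(1,0)$ as its upper left block, and $h^2 + 4ef$ does not vanish there. So every $x \in X$ vanishes on $sl(3) \subset R_1$, which is absurd.

Thus a degenerate factor has type $C_m$ with $m \geq 1$. Its Lie algebra is $\mathrm{Sym}^2(k^{2m})$, and the corresponding component of $x \in X$ is a quadratic form on $k^{2m}$. The numbers $q_{g\h}(x)$ are the discriminants of this form on the symplectic planes. Since they all vanish, the form has rank at most $1$.
\vspace{0.2cm}

(3.3) Write $G = G' \times G''$, where $G''$ is the product of the degenerate factors. Accordingly $\g = \g' \oplus \g''$ and $x = (x', x'')$. Let $X'$ be the closure of the image of $X$ in $(\g')^*$, and let $X'' \subset (\g'')^*$ be the product of the cones of quadratic forms of rank at most $1$. Then $X \subset X' \times X''$, and $G'$ preserves $X$.

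For $x \in X_{reg}$ we have $x \in T_xX = \g' x' \oplus \g'' x''$ by (2). So the vector field $x \mapsto (0,x'')$ is tangent to $X$. By Lemma (1.2), (b), $X$ is stable under the scaling of $x''$, and $R$ is bigraded.

Assume that $R$ has a non-zero $G'$-invariant element $F$ of bidegree $(d,0)$ with $d > 0$, and take $d$ minimal. Since $F$ is a polynomial in $\g'$, it Poisson commutes with $\g''$ as well as with $\g'$. Hence $dF = 0$. This is impossible if $p = 0$. If $p > 0$, then $F = F_1^p$ with $F_1 \in k(X)$, and $F_1 \in R$ by normality. But $F_1$ is $G'$-invariant of bidegree $(d/p, 0)$, against the choice of $d$.

Therefore $X'$ consists of nilpotent elements. Being irreducible and $G'$-stable, it is an orbit closure. Let $x \in X$ be general. Since $G'x \subset X$, we have $T_{x'}X' \subset T_xX \cap (\g')^* = \g'x'$. Every component of $x''$ is the square of a non-zero linear form, so $\dim \g''x'' = \dim X''$. By (2), $\dim X \geq \dim X' + \dim X''$, and hence $X = X' \times X''$. This proves:
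\vspace{0.2cm}

{\bf Theorem 1}. {\em Let $(X,\omega)$ be a singular symplectic variety defined by a homogeneous ideal. Assume that $\omega$ is homogeneous and that (D) holds. Then there are a semisimple adjoint group $G$ and a Lie algebra $\g$ with $[\Lie(G),\Lie(G)] \subset \g \subset \Lie(G)$ such that $X$ spans $\g^*$ and is the closure of a nilpotent $G$-orbit in $\g^*$, and $\omega$ is the Kostant-Kirillov form.}
\vspace{0.2cm}

We can now state the main result.
\vspace{0.2cm}

{\bf Main Theorem}. {\em Let $k$ be algebraically closed of characteristic $p \ne 2,3$. Let $(X,\omega)$ be a singular symplectic variety of dimension $2n$, embedded in $\A^{2n+r}$ as a closed cone, with $\omega$ homogeneous. Assume that $X$ is set-theoretically the zero locus of $r$ polynomials, of degrees less than $p$ if $p>0$. Then there is a semisimple adjoint group $G$ such that $(X,\omega)$ is linearly isomorphic to the nilpotent variety $(N,\omega_{KK})$ of $\Lie(G)^*$.}
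\vspace{0.2cm}

Conversely, suppose that $p = 0$ or that $p$ exceeds the Coxeter numbers of the simple factors of $G$. Then $N$ is a normal complete intersection whose degrees are at most these Coxeter numbers (cf. [Jan]), and the Springer resolution shows that $N$ is symplectic.
\vspace{0.2cm}

{\bf 4}. The assumption on the number of equations is used only through the following condition, which does not depend on the embedding.
\vspace{0.2cm}

(P) {\em For $\Lambda = \F_2$ and $\Lambda = \F_3$, the \'etale complex $\Lambda_X[\dim X]$ is perverse.}
\vspace{0.2cm}

It is well known that a set-theoretic complete intersection satisfies (P). Let $i$ and $j$ be the inclusions of $X$ and of its complement in $\A^{2n+r}$. The complement is a union of $r$ affine open sets, so $Rj_*\Lambda[2n+r]$ lies in perverse degrees $\le r-1$ ([BBD, 4.1]). Then $i^!\Lambda[2n+r]$ lies in perverse degrees $\le r$, and by duality $\Lambda_X[2n]$ lies in perverse degrees $\geq 0$. The opposite bound always holds. Hence the Main Theorem follows from Theorem 1 and the next result.
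\vspace{0.2cm}

{\bf Theorem 2}. {\em If the variety $X$ of Theorem 1 satisfies (P), then $X = N$ and $\g = \Lie(G)$.}
\vspace{0.2cm}

A finite bijective morphism does not change the \'etale site. So in (4.1) - (4.3) we replace $X$ by its reduced inverse image in $\tilde{N}$. Let $\Lambda$ be $\F_2$ or $\F_3$, and put $Z := X \cap \n$ and $Z^- := X \cap \n^-$.
\vspace{0.2cm}

(4.1) {\bf Proposition}. {\em We have $H^j_c(Z,\Lambda) = 0$ for $j \ne 2n$, and $H^{2n}_c(Z,\Lambda) \cong \Lambda$.}

{\em Proof}. Let $\Gm$ act on $X$ through a regular dominant cocharacter of $T$. The origin is the only fixed point, and its attracting and repelling sets are $Z$ and $Z^-$. Braden's theorem ([Bra, Theorem 1]; see [Ri] for torsion coefficients in any characteristic) identifies the two hyperbolic restrictions of an equivariant complex. For the constant sheaf it reads
$$H^j_c(Z,\Lambda) \cong H^j_{Z^-}(X,\Lambda).$$
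The left side vanishes for $j > 2n$, because $\dim Z \le n$ by (3).

Let $i_O: O \to X$ be the inclusion of an orbit. The cohomology sheaves of $i_O^!\Lambda$ are locally constant, and by (P) they vanish in degrees $< 2n - \dim O$. By (3), $O \cap Z^-$ has codimension at least $\frac{1}{2}\dim O$ in the smooth variety $O$. On a smooth variety, the cohomology of a local system with supports in codimension $c$ vanishes in degrees $< 2c$. Hence $H^j_{O \cap Z^-}(O, i_O^!\Lambda) = 0$ for $j < 2n$. Filtering $Z^-$ by the orbits, we see that the right side vanishes for $j < 2n$.

Finally, $Z - \{0\}$ is a $\Gm$-bundle over $\mathbf{P}(Z)$. So the Euler characteristic of $Z$ is $1$, and $H^{2n}_c(Z,\Lambda)$ is one-dimensional. Q.E.D.
\vspace{0.2cm}

Write $X = \prod X_i$ and $Z = \prod Z_i$ according to the simple factors of $G$. No $X_i$ is a point, since the original $X$ spans $\g^*$. By the K\"unneth formula and (3), the Proposition holds for each pair $(X_i, Z_i)$. To prove that $X = \tilde{N}$ we may therefore assume that $G$ is simple.
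\vspace{0.2cm}

(4.2) By (4.1), $H^j_c(Z - \{0\},\Lambda)$ is $\Lambda$ for $j = 1, 2n$ and is zero otherwise. Let $\eta$ be the hyperplane class of $\mathbf{P}(Z)$. The Gysin sequence
$$H^j_c(Z - \{0\}) \to H^{j-2}(\mathbf{P}(Z)) \stackrel{\eta}\to H^j(\mathbf{P}(Z)) \to H^{j+1}_c(Z - \{0\})$$
shows that
$$H^*(\mathbf{P}(Z),\Lambda) = \Lambda[\eta]/(\eta^n).$$
This has two consequences.

(a) {\em $\mathbf{P}(Z)$ has exactly one component of dimension $n-1$, and its degree is prime to $6$.} In fact $\eta^{n-1} \ne 0$ for both choices of $\Lambda$.

(b) {\em $\dim X$ is the number of roots $\alpha$ with $\tilde{\g}_\alpha \subset X$.} In fact the Euler characteristic $n$ of $\mathbf{P}(Z)$ equals that of its $T$-fixed locus, which is the finite set of positive root lines contained in $X$.
\vspace{0.2cm}

(4.3) The variety $X$ contains the minimal nilpotent orbit, hence all long root vectors. If it contains all root vectors, then $\dim X = \dim \tilde{N}$ by (b), and $X = \tilde{N}$. This settles the types $A$, $D$ and $E$.

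Otherwise $X$ contains no short root vector, and $\dim X$ is the number of long roots. In the remaining types the characteristic is good, so the nilpotent orbits, their dimensions and their closure relations are the same as over $\C$ ([Jan], [Sp]). In types $C_m$, $F_4$ and $G_2$, the minimal orbit is the only non-zero orbit whose closure has no short root vector. Each case leads to a contradiction.

$B_m$ $(m \geq 3)$: A short root vector has Jordan type $[3,1^{2m-2}]$. So the open orbit of $X$ has type $[2^{2j},1^{2m+1-4j}]$ for some $j$. Its dimension is $4j(m-j) \le m^2$, but there are $2m(m-1) > m^2$ long roots.

$F_4$: We have $\dim X = 16$, but there are $24$ long roots.

$C_m$ $(m \geq 2)$: We have $X = \{v^2; v \in k^{2m}\}$ and $Z = \{v^2; v \in L\}$, where $L$ is the $B$-stable Lagrangian subspace. The Veronese variety $\mathbf{P}(Z)$ has degree $2^{m-1}$, against (a).

$G_2$: Here $\mathbf{P}(X)$ is the five-dimensional adjoint variety. The component in (a) is a $B$-stable surface, hence the Schubert surface of $\mathbf{P}(X)$. By Chevalley's formula its degree is $3$, against (a).

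The last two cases reflect the known torsion in the cohomology of minimal orbits [Ju]. We have shown that $X = \tilde{N}$.
\vspace{0.2cm}

(4.4) We return to $X = N \subset \g^*$, with $G$ semisimple. Let $y \in \tilde{\g} = \Lie(G)^*$ be regular nilpotent, and let $K$ be the radical of the form $y([\cdot,\cdot])$ on $\Lie(G)$. Then $\dim K \geq \dim G - \dim Gy = \mathrm{rank}\, G$. In a factor $pgl(m)$ with $p \mid m$, an element of $K$ is represented by a polynomial in a regular nilpotent matrix, and so has trace zero. Hence $K \subset \s \subset \g$.

By (2), the rank of the form on $\g$ is $\dim X$. Therefore
$$\dim G - \mathrm{rank}\, G = \dim X \le \dim \g - \dim K \le \dim \g - \mathrm{rank}\, G,$$
and $\g = \Lie(G)$. This completes the proofs of Theorem 2 and of the Main Theorem. Q.E.D.
\vspace{0.2cm}

{\bf 5}. In this section $k = \C$, and the algebraic form $\omega$ is not assumed to be homogeneous.
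\vspace{0.2cm}

{\bf Theorem 3}. {\em Let $(X,\omega)$ be a complex symplectic variety of dimension $2n$, embedded in $\C^{2n+r}$ as a closed cone. Assume that $X$ is set-theoretically the zero locus of $r$ polynomials, or only that (P) holds. Then $X$ is linearly isomorphic to $\C^{2m} \times N$, where $N$ is the nilpotent variety of a semisimple Lie algebra (possibly zero). Moreover, an automorphism of the analytic germ $(X,0)$ takes $\omega$ to $\omega_{st} + \omega_{KK}$, where $\omega_{st}$ is the standard form on $\C^{2m}$.}

{\em Proof}. Let $V$ be the space of constant vector fields tangent to $X$. By Lemma (1.2), (a) we have $X = V \times X_1$, where $X_1$ is a cone with no non-zero constant tangent vector field. The homogeneous parts of a vector field on $X_1$ are again tangent to $X_1$. So every vector field on $X_1$ vanishes at $0$, and every vector field on $X$ is tangent to $V \times \{0\}$.

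Give weight $1$ to the coordinates of $V$ and weight $2$ to those of $X_1$. If $z$ is a coordinate of $X_1$, all brackets $\{z,\cdot\}$ vanish on $V \times \{0\}$. It follows that the Poisson bivector has the weight decomposition $\pi = \sum_{j \geq -2}\pi_j$.

We claim that $\omega = \sum_{j \geq 2}\omega_j$ and $\omega_2 = \omega_V + \omega'$, where $\omega_V$ is a constant form on $V$ and $\omega'$ is a form on $X_1$ of weight $1$ for the usual grading. This is clear if $X_1$ is a point. Otherwise let $M \to \mathbf{P}(X_1)$ be a projective resolution, and let $Y$ be the total space of $O(-1)$ on $M$. Then $V \times Y$ is a resolution of $X$, and $\omega$ is regular on it. Since $X$ has rational singularities [Be], we have $H^i(Y,O_Y) = 0$, hence $H^i(M,O_M) = 0$, for $i > 0$. By Hodge symmetry $M$ has no non-zero holomorphic forms of positive degree. For the scaling of the fibres of $Y \to M$, regular forms on $V \times Y$ have non-negative weights. Those of weight $0$ come from $V \times M$, hence from $V$. The claim follows.

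The tensors $\omega$ and $\pi$ are inverse to each other on $X_{reg}$. Taking the part of weight $0$ of this identity, we see that $\omega_2$ and $\pi_{-2}$ are inverse to each other. So $\omega_V$ is symplectic, and $(X_1,\omega')$ is a symplectic variety with a homogeneous form. It satisfies (P), and it is singular unless it is a point. Theorems 1 and 2 give $(X_1,\omega') = (N,\omega_{KK})$.

The last assertion follows by Moser's method. The forms $\omega(t) = \sum t^{j-2}\omega_j$ have the inverses $\pi(t) = \sum t^{j+2}\pi_j$. If $E'$ is the weighted Euler field, then
$$\frac{d}{dt}\omega(t) = d\beta(t), \qquad \beta(t) = \sum_{j > 2}\frac{j-2}{j}\, t^{j-3}\, i_{E'}\omega_j.$$
Define $v(t)$ by $i_{v(t)}\omega(t) = -\beta(t)$. By normality it is a vector field on $X$, polynomial in $t$. It has only positive weights, so it vanishes at $0$. Its flow therefore exists near $0$ for $0 \le t \le 1$, and pulls $\omega(1) = \omega$ back to $\omega(0) = \omega_2$. Q.E.D.
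\vspace{0.2cm}

{\bf 6}. {\bf Remarks}

(1) Over $\C$, condition (P) depends only on the underlying topological space. Thus Theorem 3 applies to every symplectic cone which is homeomorphic to a variety of local complete intersection.
\vspace{0.2cm}

(2) Suppose that the ideal of the singular variety $X$ is generated by $r$ forms of degrees $a_1, \ldots, a_r$, and that $\omega$ is homogeneous. The equality $l = 1$ in (1.3) does not use (D), and adjunction gives $\sum (a_i - 1) = n$ as in [Na 1]. So (D) is automatic when $p > n+1$. We do not know whether (D) can be dropped for all $p \geq 5$.
\vspace{0.2cm}

(3) For each $p \geq 5$ the Main Theorem fails if one does not require $\omega$ to extend to birational models. Let $W = \mathrm{Der}\, k[t]/(t^p)$ be the Witt algebra, and write $\int q$ for the coefficient of $t^{p-1}$ in $q$. The pairing $\int aq$ identifies $W^*$ with $k[t]/(t^p)$, on which $a\,\partial_t$ acts by $q \mapsto aq' + 2a'q$. Put $m = (p+1)/2$. The polynomial $F(q) = \int q^m$ is $W$-invariant (cf. [Jak]), because $mq^{m-1}(aq' + 2a'q) = (aq^m)'$.

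The differential $dF_q = mq^{m-1}\partial_t$ vanishes exactly on the subspace $(t^3)$ of codimension $3$. So $X = \{F = 0\}$ is a normal hypersurface of degree $m < p$. The Poisson matrix of $W^*$ has rank $p-1$ at $q = 1$. Its vector of submaximal Pfaffians is thus a non-zero polynomial multiple of $dF$, and both have degree $m-1$. Hence the rank is $p-1$ wherever $dF \neq 0$, and $X_{reg}$ has a symplectic form of weight $1$. But $X$ is a hypersurface of dimension $p-1 \geq 4$, so it is not a nilpotent variety.
\vspace{0.2cm}

(4) If other weights are allowed, (P) no longer forces a complete intersection. Let $X = \C^4/S_3$, where $\C^4$ is the sum of two reflection representations. Away from $0$ it has only transversal $A_1$ singularities. So (P) means that the link $S^7/S_3$ has no $\Lambda$-cohomology in degrees $1$ and $2$. For $\F_3$ this holds because $\mathbf{Z}/3$ acts freely on $S^7$ and $H^1(S_3,\F_3) = H^2(S_3,\F_3) = 0$. For $\F_2$ it follows by transfer, because $S^7/(\mathbf{Z}/2)$ is the join of $S^3$ and $\mathbf{RP}^3$.

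On the other hand, $X$ has minimal generators of weights $2,2,2,3,3,3,3$, and $\omega^2$ has weight $4$. A complete intersection would have three equations of total weight $14$, whereas there is no relation of weight less than $5$. We do not know whether this $X$ is a set-theoretic complete intersection.
\vspace{0.3cm}

\begin{center}
{\bf References}
\end{center}

[Ba] Barile, M.: Arithmetical ranks of ideals associated to symmetric and alternating matrices, J. Algebra {\bf 176} (1995), 59-82

[BBD] Beilinson, A., Bernstein, J., Deligne, P.: Faisceaux pervers, Ast\'erisque {\bf 100} (1982)

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

[BF] Brion, M., Fu, B.: Symplectic resolutions for conical symplectic varieties, Int. Math. Res. Not. (2015), arXiv: 1310.8193

[Bl] Block, R.: Trace forms on Lie algebras, Canad. J. Math. {\bf 14} (1962), 553-564

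[Bra] Braden, T.: Hyperbolic localization of intersection cohomology, Transform. Groups {\bf 8} (2003), 209-216

[Bri] Brion, M.: Rational smoothness and fixed points of torus actions, Transform. Groups {\bf 4} (1999), 127-156

[BS] Bruns, W., Schw\"anzl, R.: The number of equations defining a determinantal variety, Bull. London Math. Soc. {\bf 22} (1990), 439-445

[Jak] Jakovlev, N. N.: The center of the enveloping algebra of a Witt algebra, Funct. Anal. Appl. {\bf 6} (1972)

[Jan] Jantzen, J. C.: Nilpotent orbits in representation theory, in: Lie theory, Progr. Math. {\bf 228}, Birkh\"auser (2004), 1-211

[JPSW] Jeffries, J., Pandey, V., Singh, A. K., Walther, U.: The arithmetic rank of determinantal nullcones, arXiv: 2509.20470

[Ju] Juteau, D.: Cohomology of the minimal nilpotent orbit, Transform. Groups {\bf 13} (2008), 355-387

[KM] Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties, Cambridge Tracts in Math. {\bf 134} (1998)

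[LNSV] Lehn, M., Namikawa, Y., Sorger, C., van Straten, D.: On symplectic hypersurfaces, Adv. Stud. Pure Math. {\bf 70} (2016), 277-298

[MV] Mirkovi\'c, I., Vilonen, K.: Geometric Langlands duality and representations of algebraic groups over commutative rings, Ann. Math. {\bf 166} (2007), 95-143

[Na 1] Namikawa, Y.: On the structure of homogeneous symplectic varieties of complete intersection, Invent. Math. {\bf 193} (2013), 159-185, arXiv: 1201.5444

[Na 2] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities, Math. Ann. {\bf 370} (2018), 811-818

[Od] Odaka, Y.: Symplectic singularity as hyperK\"ahler cone, arXiv: 2610.35510

[Pr 1] Premet, A.: Lie algebras without strong degeneration, Mat. Sb. {\bf 129} (1986), 140-153

[Pr 2] Premet, A.: Inner ideals of modular Lie algebras, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1986), No. 5, 11-15

[PS] Premet, A., Strade, H.: Classification of finite dimensional simple Lie algebras in prime characteristics, Contemp. Math. {\bf 413} (2006), 185-214

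[Ri] Richarz, T.: Spaces with $\Gm$-action, hyperbolic localization and nearby cycles, J. Algebraic Geom. {\bf 28} (2019), 251-289

[Sp] Spaltenstein, N.: Classes unipotentes et sous-groupes de Borel, Lecture Notes in Mathematics {\bf 946}, Springer (1982)

[XZ] Xu, C., Zhuang, Z., Guenancia, H.: Stable degeneration, non-degenerate forms, and Kaledin's conjecture, arXiv: 2606.02401

[Ya] Yamagishi, R.: Four-dimensional conical symplectic hypersurfaces, arXiv: 1908.00684

\end{document}
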